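# The critical Allee effect for a metapopulation with mass migration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Borrello's metapopulation model on $\mathbb Z^d$. Each site has capacity $N$, flocks of at most $M$ individuals migrate, and the death rate per individual is $\phi_A$ in colonies of size at most $N_A$ and $\phi<1$ in larger ones. For every $d\ge1$ and large $N$, we prove that the species survives for all $\phi_A$ if and only if $M>N_A$. If $M\le N_A$, the critical value of $\phi_A$ is of order $(N^{\gamma-1}\phi^{-N})^{1/r}$, with explicit $\gamma$ and $r$. If moreover $M=1$ or $N_A\le dM$, we also find the leading constant. The proofs combine metastability estimates with a multiscale comparison with percolation.

*AMS subject classification:* 60K35, 82C22.
*Keywords:* interacting particle systems, metapopulation models, Allee effect, mass migration, metastability, renormalization.

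## 1. Introduction

A metapopulation is a collection of colonies which live in separate patches and exchange migrants. An isolated colony of bounded size eventually disappears, so the species persists only if empty patches are colonized fast enough.

The *Allee effect*, a higher mortality at low density, works against colonization, because a new colony is small. Migration in flocks works in its favor. Building on a model of Schinazi [18], Borrello [2] introduced a particle system with both features. Each site of $\mathbb Z^d$ holds at most $N$ individuals, which give birth at rate $1$. They die at rate $\phi_A$ in colonies of size at most $N_A$, and at rate $\phi$ otherwise. Nearly full sites send out flocks of at most $M$ individuals, at a rate governed by $\lambda$. The main conclusions of that paper are the following.

**Theorem 1.1** ([2], Theorems 4.1 and 5.1). *Let $\lambda>0$ and $\phi<1$.*

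(i) *If $M=1$ and $1\le N_A\le N$, the species becomes extinct when $\phi_A$ is large enough.*

(ii) *If $d\ge2$, $M=N_A+1$ and $N$ is large enough, then for every $\phi_A$ the species survives with positive probability and there is a nontrivial invariant measure.*

This leaves out the flock sizes $2\le M\le N_A$, and it does not locate the critical value $\phi^A_c$ of $\phi_A$. To our knowledge these questions have remained open. Lanchier [16] and Foxall and Lanchier [11] proved survival and extinction results for other spatial models with an Allee effect. In [11] large patches are approximated by differential equations, whereas the threshold studied here is set by exponentially rare events. For a single population without migration, sharp extinction times were obtained by Chazottes, Collet and Méléard [7] and, with a strong Allee effect, by Hou, Yan and Zhou [13].

We determine the order of $\phi_c^A$ as $N\to\infty$ for all $d$, $M$ and $N_A$.

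In Section 2 we define the process and state a finite-volume criterion which gives both survival and extinction.

In Section 3 we treat $M>N_A$, and extend Theorem 1.1(ii) to every dimension. This is the easy case.

In Section 4 we treat $M\le N_A$. Our main result, Theorem 4.1, states that
$$\phi^A_c\asymp\big(N^{\gamma-1}\phi^{-N}\big)^{1/r}.$$
The integer $r$ counts the transitions needed to found a colony. The exponent $\gamma$ measures the *rescue effect* [4], by which immigration prolongs the life of a colony.

In Section 5 we find the leading constant when $M=1$ or $N_A\le dM$. For $2\le M<N_A/d$ the constant remains open. All proofs are in Section 6.

## 2. Background and tools

Fix $d\ge1$, $\lambda>0$, $0<\phi<1$, $\phi_A>0$ and integers $M\ge1$, $N_A\ge0$, $N>M+N_A$. We write $|x|$ for the $\ell^1$ norm, $x\sim y$ if $|x-y|=1$, and $B(z,m)=z+\{-m,\dots,m\}^d$. Model III of [2] is the process $(\eta_t)_{t\ge0}$ on $\{0,\dots,N\}^{\mathbb Z^d}$ with transitions
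$$
\begin{aligned}
\eta(x)&\to\eta(x)+1&&\text{at rate }\eta(x)\mathbf 1_{\{\eta(x)<N\}},\\
\eta(x)&\to\eta(x)-1&&\text{at rate }\eta(x)\big(\phi_A\mathbf 1_{\{\eta(x)\le N_A\}}+\phi\mathbf 1_{\{\eta(x)>N_A\}}\big),\\
(\eta(x),\eta(y))&\to(\eta(x)-k,\eta(y)+k)&&\text{at rate }\tfrac{\lambda}{2d}\mathbf 1_{\{\eta(x)-k\ge N-M,\ \eta(y)+k\le N\}},
\end{aligned}
$$
for $y\sim x$ and $1\le k\le M$. The case $M=1$ is Model II of [2]. We call $(\eta(x)-N+M)^+$ the *surplus* of $x$ and $N-\eta(x)$ its *deficit*.

We construct the process from independent Poisson processes of *marks* (see [10]). For each site and each level $n$ there are birth marks and death marks, with the rates above, which act only when the site is in state $n$. For $y\sim x$ and $1\le i\le M$ there are migration marks $(x,y,i)$ of rate $\lambda/(2d)$. Such a mark moves
$$\big(\min\{\eta(x)-N+M,\ N-\eta(y)\}-i+1\big)^+$$
individuals from $x$ to $y$. Each allowed flock size arises from exactly one $i$, and every mark acts as an order-preserving map. This recovers the attractiveness and the monotonicity in $\phi_A$ proved in [1, 2]. In particular, the process started from $\eta\equiv N$ converges to an upper invariant measure $\bar\nu$.

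**Definition 2.1.** The species *persists* if it survives with positive probability from every nonempty configuration and $\bar\nu\ne\delta_{\underline0}$. It *dies out exponentially fast* if every finite population becomes extinct almost surely and, for some $C,c>0$ and all $\eta_0,x,t$,
$$\mathbb P(\eta_s(x)>0\text{ for some }s\ge t)\le Ce^{-ct}.$$
We let $\phi^A_c(N)$ be the supremum of the $\phi_A$ for which the process started from one individual survives with positive probability.

Let $V=\{v_1,\dots,v_p\}\subset\mathbb Z^d\setminus\{0\}$ contain the unit vectors $e_1,\dots,e_d$.

**Definition 2.2.** A *scheme* of order $k\le p$, range $m$, duration $\tau\ge1$ and error $\delta$ consists of two objects:

- a set $\mathcal G$ of configurations, depending only on the sites of $B(0,m)$;
- an event $\mathcal E$ with $\mathbb P(\mathcal E)\ge1-\delta$, depending only on the marks inside $B(0,m)\times(0,\tau]$.

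A site $z$ is *good* if $\eta(z+\cdot)\in\mathcal G$, and *bad* otherwise. It is *ready* if it is good, or if for at least $k$ indices $i$ one of $z\pm v_i$ is good. We require that on $\mathcal E$, for every initial configuration in which $0$ is ready, $0$ is good at time $\tau$.

The scheme is *positive* if $k\ge1$ and $\mathcal G$ contains the full configuration but not the empty one. It is *negative* if $\mathcal G$ contains the empty configuration, good sites are empty, and on $\mathcal E$ an initially good origin stays empty throughout $[0,\tau]$.

**Proposition 2.3.** *Let $\kappa=(2d+3)(d+2)+1$. There is $m_0$, depending only on $V$, with the following property. Suppose there is a scheme of range $m\ge m_0$ and error $m^{-\kappa}$. If it is positive, the species persists. If it is negative, the species dies out exponentially fast.*

A scheme of order $p$ only has to fill in corners. It does not have to advance a flat boundary, which in our model may take very much longer.

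Several ideas behind this criterion are known. The repair of sparse errors scale by scale goes back to Gács and Reif [12]; see also Bramson and Gray [3]. Growth by nucleation on faces of increasing dimension is used by Kesten and Schonmann [14] and by Cerf and Manzo [6]. Chen [8] proved a related instability under arbitrarily rare spontaneous births for a planar model with sexual reproduction.

## 3. Large flocks: Survival for any Allee effect

If $M>N_A$, a single flock carries an empty site above the Allee threshold.

**Theorem 3.1.** *Let $d\ge1$ and $M>N_A$. There is $N_0=N_0(d,\lambda,\phi,M,N_A)$ such that the species persists for all $N\ge N_0$ and all $\phi_A$.*

## 4. Small flocks: The critical Allee effect

Assume $M\le N_A$. Put
$$a_k=\frac\lambda2\big(1-\phi^{M-k+1}\big),\qquad \gamma=\sum_{k=1}^Ma_k\frac{1-\phi^k}{1-\phi},\qquad \Phi_N=N^{\gamma-1}\phi^{-N}.$$
Let $W_i$ be half the number of $v\in\mathbb Z^d$ with $0<|v|\le i$, and define $r$ by
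$$r+1=\min_{q\in\{1,2,\dots\}}\Big\{\sum_{i\ge0}(q-W_i)^++(N_A+1-qM)^+\Big\}.\tag{4.1}$$
Since $W_0=0$, we have $r\ge\lfloor N_A/M\rfloor\ge1$.

**Theorem 4.1.** *Let $d\ge1$ and $1\le M\le N_A$. There are $0<c_1<c_2<\infty$ and $N_0$, depending on $d,\lambda,\phi,M,N_A$, such that for $N\ge N_0$:*

(i) *if $\phi_A^{\,r}\le c_1\Phi_N$, the species persists;*

(ii) *if $\phi_A^{\,r}\ge c_2\Phi_N$, the species dies out exponentially fast.*

*In particular $\phi^A_c(N)\asymp\Phi_N^{1/r}$.*

Together with Theorem 3.1, this shows that for large $N$ the species survives every Allee effect if and only if $M>N_A$. Yet any flock size, even $M=1$, withstands an Allee effect exponentially large in $N$.

The formula has a simple interpretation. We shall see that a colony with $j\ge1$ occupied neighbors collapses at a rate of order $\phi^NN^{1-\gamma j/d}$. The outcome is decided at the corners of an occupied region, where half of the surrounding sites are occupied and the collapse rate is of order $1/\Phi_N$. To colonize such a site, one brings in the surpluses of the $q$ nearest colonies and makes up the rest by births. By (4.1) this takes at best $r+1$ transitions, and each one after the first costs a factor $1/\phi_A$.

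**Remark 4.2.** The exponent $\gamma$ does not depend on $d$, but $r$ may. If $M=3$ and $N_A=8$, then $r=3$ for $d=2$ and $r=2$ for $d\ge3$.

## 5. Colonization by neighbors: The leading constant

Suppose that
$$1=M\le N_A\qquad\text{or}\qquad M\le N_A\le dM.\tag{5.1}$$
Then $r=\lfloor N_A/M\rfloor$: in (4.1) take $q=1$ in the first case and $q=\min\{d,\lfloor N_A/M\rfloor+1\}$ in the second.

Let $\Pi(s)=\sum_{k=1}^Ma_k(1+s+\dots+s^{k-1})$, so that $\gamma=\Pi(\phi)$. For $\theta>0$ and $n\ge0$ put
$$\chi=\int_0^\phi\frac{\gamma-\Pi(u)}{\phi-u}\,du,\qquad G_\theta(n)=\int_0^\phi\exp\Big(-\theta\int_0^s\frac{\Pi(u)}{\phi-u}\,du\Big)\frac{s^n\,ds}{(1-s)(\phi-s)}.$$
These definitions do not require (5.1). For functions of $n\ge0$ and $b\in\{0,\dots,M\}^d$ define
$$\mathcal Uf(n,b)=nf(n+1,b)+\frac\lambda{2d}\sum_{i=1}^d\sum_{k=1}^{b_i}f(n+k,b-ke_i),\qquad \mathcal Jf(n,b)=\mathbf 1_{\{n\le N_A\}}\sum_{l=1}^n\frac{f(l,b)}l.$$
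Let $f_0(n,b)=(G_1(N_A)-G_1(n))^+$. Let $\mathbf b$ have independent coordinates distributed as $(M-X)^+$, where $X$ has law $\pi(i)=(1-\phi)\phi^i$, $i\ge0$. Set
$$C_*=\frac{\mathbb E\big[\mathcal U(\mathcal J\mathcal U)^rf_0(0,\mathbf b)\big]}{(1-\phi)\,e^{\chi}\,\Gamma(\gamma)}.\tag{5.2}$$

**Theorem 5.1.** *Let $d\ge1$ and assume (5.1). Then $C_*>0$, and for every $\varepsilon\in(0,1)$ and all large $N$:*

(i) *if $\phi_A^{\,r}\le(1-\varepsilon)C_*\Phi_N$, the species persists;*

(ii) *if $\phi_A^{\,r}\ge(1+\varepsilon)C_*\Phi_N$, the species dies out exponentially fast.*

*In particular $\phi^A_c(N)\sim(C_*\Phi_N)^{1/r}$.*

Thus the thresholds for survival of a finite population and for the existence of a nontrivial invariant measure are asymptotically equal.

**Corollary 5.2.** *For $M=1$ we have $r=N_A$, $\gamma=\lambda(1-\phi)/2$ and*
$$C_*=\frac{\phi^{N_A}}{(1-\phi)\,\Gamma(N_A+1+\gamma)}\sum_{k=1}^{d}{N_A+1\brack k}\frac{d!}{(d-k)!}\Big(\frac\gamma d\Big)^k,$$
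*where ${N_A+1\brack k}$ is the coefficient of $z^k$ in $z(z+1)\cdots(z+N_A)$.*

## 6. Proofs

We write $A=N_A$. The constants $c,C>0$ may change from line to line.

### 6.1. Schemes

For $t\in\mathbb Z^p$ let $z(t)=\sum_it_iv_i$, and let $Z_\ell=\{z(t):\max_i|t_i|\le\ell\}$. Then $B(0,\ell)\subset Z_\ell\subset B(0,C\ell)$.

Call a family of signs $(\sigma_i)_{i\in I}$ *acyclic* if some $u\in\mathbb R^d$ satisfies $\sigma_i\,u\cdot v_i>0$ for all $i\in I$. Otherwise, by Gordan's theorem of the alternative,
$$\sum_{i\in I}n_i\sigma_iv_i=0\tag{6.1}$$
for some integers $n_i\ge0$, not all zero. There are finitely many families, so we may assume $n_i\le C_V$ for a constant $C_V\ge1$.

**Lemma 6.1.** *If $H\subset Z_\ell$ and $1\le|H|\le\ell-C_V$, there is $x\in H$ such that for every $i$ one of $x\pm v_i$ lies in $Z_\ell\setminus H$.*

*Proof.* Write some $x_0\in H$ as $z(t)$, with $\max|t_i|\le\ell$ and $\sum|t_i|$ minimal. The signs of the $t_i$ with $|t_i|\ge C_V$ are acyclic, since otherwise (6.1) would reduce $\sum|t_i|$. Take a corresponding $u$ with $u\cdot v_i\neq0$ for all $i$, and let $\sigma_i$ be the sign of $u\cdot v_i$. Then $\sigma_it_i>-C_V$ for all $i$, so any $\ell-C_V$ steps of the form $-\sigma_iv_i$ from $x_0$ stay in $Z_\ell$.

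Take such steps inside $H$ for as long as possible. Each decreases $u\cdot x$, so we stop after fewer than $|H|$ steps. The last site has the required property. $\square$

Call a scheme *accurate* if its range is $m\ge m_0$ and its error is at most $m^{-\kappa}$.

**Lemma 6.2.** *Let $m_0=m_0(V)$ be large. Consider an accurate positive or negative scheme of order $k$, range $m$ and duration $\tau$.*

(i) *There is an accurate scheme of the same sign and order, with range $m'=m^\kappa$ and duration $\tau'$ such that $\tau'/m'\le\tau/(2m)$.*

(ii) *Suppose that $\tau\le m$ and $m\ge m_1$, where $m_1$ may depend on all the parameters. Suppose $k\ge2$ in the positive case and $k\ge1$ in the negative case. Then there is an accurate scheme of the same sign and of order $k-1$.*

*Proof.* Call $(i\tau,(i+1)\tau]$ step $i$. Call $(z,i)$ a *fault* if the translate of $\mathcal E$ by $(z,i\tau)$ fails. A site which is ready at the start of a step is good at its end, unless it has a fault. Put
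$$K=m^{d+3}(4m+1)^d,\quad\ell=5K,\quad h=3p\ell,\quad w=(K+1)(h+1),\quad Z=Z_\ell,\quad Z^+=Z_{\ell+1}.$$
Since $w|Z^+|\le CK^{d+2}\le Cm^{\kappa-1}$, we have $w|Z^+|m^{-\kappa}\le1/2$.

Let $\mathcal G'$ be the set of configurations with at most $K$ bad sites in $Z$. In the negative case we also require $\eta=0$ on $B(0,2K+1)$. The new range is $m^\kappa$. The new duration is $t_*\tau$, where $t_*=w$ in (i) and $t_*=\lfloor\exp(3m^{d+2})\rfloor$ in (ii). The words good and bad keep referring to $\mathcal G$.

(I) *Faults are sparse.* Let $\mathcal E_1$ be the event that, among the first $t_*$ steps, no $w$ consecutive ones contain more than $K$ faults in $Z^+$. Among more than $K$ faults one can choose $m^{d+3}$ whose space–time boxes are disjoint. Hence
$$\mathbb P(\mathcal E_1^c)\le t_*\big(w|Z^+|m^{-\kappa}\big)^{m^{d+3}}\le t_*2^{-m^{d+3}}.$$
A *quiet run* is a sequence of $h$ consecutive steps with no fault in $Z^+$. On $\mathcal E_1$, any $w$ consecutive steps contain a quiet run.

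(II) *Stability.* Assume $\mathcal E_1$. Let $Z'\subset Z^+$ be a translate of $Z$ with at most $K$ bad sites at the start of some step. During the next $w$ steps it has at most $2K$ bad sites. By Lemma 6.1, each step without faults removes at least one of them, if any remain. So $Z'$ is entirely good after $2K$ steps of a quiet run, and stays so until the run ends.

We may repeat this argument from each time at which $Z'$ is entirely good. The conclusion therefore holds for every later quiet run, and these times are at most $w$ steps apart. After the first of them, $Z'$ has at most $K$ bad sites at the end of each step.

(III) *Proof of* (i). Take $\mathcal E'=\mathcal E_1$, and suppose $0$ is ready for the new scheme. If $\eta_0\in\mathcal G'$, apply (II) to $Z$. Otherwise there are a set $I$ of $k$ indices and signs $\sigma_i$ such that (II) applies to each $Z+\sigma_iv_i$, $i\in I$. After $2K$ steps of a quiet run these sets are entirely good, so every site of $Z$ is ready. One step later $Z$ is entirely good. By (II), it has at most $K$ bad sites at time $t_*\tau$.

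The error is at most $e^{-m}\le(m')^{-\kappa}$. Moreover $w\le Cm^{4d+6}\le m^{\kappa-1}/2$, which gives the bound on $\tau'$.

(IV) *Proof of* (ii). We first describe a list of marks which makes a given site $z$ good.

In the negative case, use the death marks of levels $N,\dots,1$ at each site of $B(z,2m)$. In the positive case, take a nearest-neighbor walk of length $O(m^d)$ in $B(z,2m)$ which covers this box twice in succession. For each of its steps $x\to y$, use the birth marks of levels $1,\dots,N-1$ at $x$, then $(x,y,1)$, then the same birth marks at $x$ and at $y$. This fills $B(z,2m)$ whenever that box is initially nonempty.

Say that $z$ is *forced* in a step if the marks touching $B(z,2m)$ during the step are exactly this list, in order. As $1\le\tau\le m$, this has probability at least $\exp(-Cm^{d+1})\ge\exp(-m^{d+2})$ for $m\ge m_1$.

A *trial at $z$* occupies $2h+1$ steps. It succeeds if it consists of a quiet run, a step in which $z$ is forced, and another quiet run. This has probability at least $\frac12\exp(-m^{d+2})$. Within $t_*$ steps, schedule $\lceil\exp(2m^{d+2})\rceil$ disjoint trials at each site $z(t)$, $t\in\{-\ell,\ell\}^p$. Let $\mathcal E'$ be the event that $\mathcal E_1$ occurs and each of these sites has a successful trial. Then $\mathbb P(\mathcal E')\ge1-e^{-m}$.

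Suppose $0$ is ready for the new scheme. As before we may assume that (II) applies to $Z+\sigma_iv_i$ for $i\in I$, where now $|I|=k-1$. These sets cover $Z\setminus z(F)$, where
$$F=\{t\in\{-\ell,\dots,\ell\}^p:\ t_i=-\sigma_i\ell\text{ for }i\in I\}.$$
Consider a successful trial at $z=z(t)$, with $t$ a vertex of $F$. In the positive case $I\ne\emptyset$. After the first quiet run some $z+\sigma_iv_i$ is then good, so $B(z,2m)$ is nonempty. In both cases, therefore, $z$ is good throughout the second quiet run.

After $2K$ steps of that run, $x+\sigma_iv_i$ is good for all $x\in Z$ and $i\in I$. A site $x\in Z$ is then ready as soon as one of $x\pm v_i$ is good for some $i\notin I$. So goodness spreads from $z$ over $z(F)$ in at most $2p\ell$ steps. Since $2K+2p\ell\le h$, the set $Z$ becomes entirely good, and (II) applies to it.

(V) *The sign is preserved.* This is clear in the positive case, as $|Z|>K$.

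In the negative case, consider at most $w$ steps at whose start $Z$ has at most $K$ bad sites. A site which is good at the start and has no fault stays empty throughout. So at most $2K$ sites of $Z$ are ever nonempty during these steps. A site can become nonempty only through a nonempty neighbor. Hence the occupied region advances at most a distance $2K$ within $Z$.

When $Z$ is entirely good, it is empty. Starting from the last such time, we find that $B(0,3K)$ is empty at time $t_*\tau$. If $\eta_0\in\mathcal G'$, we start from time $0$ and from each such time, and find that the origin is always empty. $\square$

#### 6.1.1. Proof of Proposition 2.3

Iterating Lemma 6.2(i) makes $m$ arbitrarily large and $\tau\le m$, so that (ii) applies. Repeating this, we obtain accurate schemes of arbitrarily large range. They have order $1$ in the positive case and order $0$ in the negative case.

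We use the theorem of Liggett, Schonmann and Stacey [17]: a $\{0,1\}$-valued lattice field with a given finite range of dependence dominates a product measure of any prescribed density less than $1$, provided its marginals are close enough to $1$.

*Positive case.* For $a+b$ even and $b\ge0$, call $(a,b)$ open if there is no fault $(xe_1,i)$ with $|x-am|\le m$ and $bm\le i<(b+1)m$. This has probability at least $1-3m^{2-\kappa}$, and the range of dependence is bounded uniformly in $m$. If $(a,b)$ is open and $ame_1$ is good at time $bm\tau$, then both sites $(a\pm1)me_1$ are good at time $(b+1)m\tau$.

For large $m$ the open sites dominate supercritical oriented percolation (see [10]). So the species survives with positive probability from a good site. Any nonempty configuration produces a good site with positive probability, by forcing. If $\eta_0\equiv N$, all sites are good initially. Reversing the percolation paths shows that $B(0,m)$ is nonempty at the times $2bm\tau$ with probability bounded below. Hence $\bar\nu\ne\delta_{\underline 0}$.

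*Negative case.* Every site is always ready. So for $i\ge1$, a site $z$ is empty during step $i$ unless $(z,i-1)$ or $(z,i)$ is a fault. Tile $\mathbb Z^d$ by cubes of side $m$. Call a pair (cube, $i$) *spoiled* if the cube has a fault in step $i-1$ or $i$. This has probability at most $2m^{d-\kappa}$, with bounded range of dependence. By counting paths, for large $m$ a given pair starts a self-avoiding nearest-neighbor path of $n$ spoiled pairs with probability at most $e^{-n}$.

The ancestral line of an individual alive during step $i$ yields such a path with at least $i$ pairs. Summing over $i\ge t/\tau-1$ gives the exponential bound. Survival of a finite population would yield an infinite spoiled cluster, which has probability zero. $\square$

### 6.2. Large flocks

From now on $R=A+1$, and limits are taken as $N\to\infty$.

For a fixed finite $\Lambda\subset\mathbb Z^d$ we use two processes driven by the same marks as $\eta$.

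- In the *lower process*, the sites outside $\Lambda$ are held at $0$.
- In the *upper process*, the sites at distance more than $R$ from $\Lambda$ are held at $N$. The other sites of $\Lambda^c$ start at $N$ and ignore the death marks of levels at most $N/2$.

By monotonicity, each bounds the true process if it does so initially. Both use only the marks within distance $R+1$ of $\Lambda$. We denote them by $\eta$ as well.

Let $\underline\eta(x)$ start from $\min\{\eta_0(x),N-M\}$ and use only the death marks at $x$ and the birth marks at $x$ of levels below $N-M$. Emigration never takes a site below $N-M$, so $\underline\eta_t(x)\le\eta_t(x)$.

**Lemma 6.3.** *Let $N'\in\{N-M,N\}$. Let $X$ be the chain on $\{A,\dots,N'\}$ with birth rate $n$ and death rate $\phi n$, started at $n_0>A$ and stopped at $A$.*

(i) *For $A\le n\le n_0$, $\ \mathbb P(\min_{s\le t}X_s\le n)\le(1+Nt)\phi^{n_0-n}$.*

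(ii) *$X$ reaches $N'$ with probability at least $1-\phi^{n_0-A}$, and the mean hitting time of $\{A,N'\}$ is at most $C\log N$.*

(iii) *If $n_0=N'$, then uniformly in $t\le N^C$ the variables $N'-X_t$ are tight and $\mathbb P(X_t=N')\ge1-\phi-o(1)$.*

*Proof.* The generator applied to $\phi^n$ vanishes below $N'$ and is at most $N\phi^{N'}$ at $N'$. Optional stopping gives (i) and the first part of (ii). The jump chain is a biased walk, so it visits each $n$ a bounded number of times in expectation. Each visit has mean length at most $1/n$, which gives the rest of (ii).

For (iii), by (i) we may reflect $X$ at $\lceil N/2\rceil$. The reflected chain started at $N'$ dominates its reversible law, which is proportional to $\phi^{-n}/n$. $\square$

#### 6.2.1. Proof of Theorem 3.1

Take $V=\{e_1,\dots,e_d\}$, $\mathcal G=\{\eta(0)\ge N/2\}$ and $\Lambda=\{x:|x|\le1\}$. For $y\in\Lambda$, start the lower process with $\lceil N/2\rceil$ individuals at $y$ and none elsewhere. We show that $\mathbb P(\eta_\tau\in\mathcal G)\to1$ uniformly in $\phi_A$, where $\tau$ is a large power of $N$.

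For $y=0$ this follows from Lemma 6.3(i) and (ii). Let $y\sim0$. With probability tending to $1$, $\eta_t(y)\ge N/3$ for all $t\le\tau$. From any configuration with $\eta(y)\ge N/3$, consider the following successive events.

1. The site $y$ reaches $N$ within time $C\log N$. This has probability at least $N^{-C}$: forbid all migration marks for this time and use Lemma 6.3(ii).
2. The mark $(y,0,1)$ occurs within unit time and before $\eta(y)$ changes. This has probability at least $c/N$, and leaves $\eta(0)\ge M>A$.
3. The chain $\underline\eta(0)$, restarted at that moment, reaches $N-M$ within time $C\log N$. This has probability at least $c$.

By repeated trials, $\eta(0)$ reaches at least $N-M$ before $\tau$ with probability tending to $1$. By Lemma 6.3(i), it then stays above $N/2$ until $\tau$ with probability tending to $1$. None of these bounds involves $\phi_A$.

Intersecting over $y\in\Lambda$ gives a positive scheme of order $1$, of fixed range and with error $o(1)$. Proposition 2.3 applies. $\square$

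### 6.3. Small flocks

Let $M\le A$. By monotonicity it is enough to consider
$$\phi_A^{\,r}=\rho\,\Phi_N,\qquad\rho\in(0,\infty)\text{ fixed}.$$
Thus $\phi_A\ge e^{cN}$. In this subsection constants may depend on $\Lambda$ but not on $\rho$, and $N$ is large depending on $\rho$. A quantity is *negligible* if it is $O(\phi^Ne^{-c\sqrt N})$.

For $S\subset\Lambda$, put $\hat S=S$ for the lower process and $\hat S=S\cup\Lambda^c$ for the upper one. Let $j(x)$ be the number of neighbors of $x$ in $\hat S$. The *ground state* $\omega_S$ equals $N$ on $\hat S$ and $0$ elsewhere. A site of $S$ *crosses* when it falls to $A$, and a site of $\Lambda\setminus S$ crosses when it exceeds $A$.

Let $\overline\eta(y)$ start from $\eta_0(y)$ and use the birth and death marks at $y$. Let it also gain $M$ individuals, up to the capacity, at each migration mark directed to $y$. Then $\overline\eta_t(y)\ge\eta_t(y)$. The chains $\underline\eta,\overline\eta$ attached to different sites use different marks, so they are independent.

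**Lemma 6.4.** (i) *If $\eta_0(y)\le A$, then $\overline\eta(y)$ exceeds $A$ before time $t$ with probability at most $C(1+t)/\phi_A$. If $\eta_0(y)=0$, then $\mathbb P(\overline\eta_t(y)>0)\to0$ uniformly in $t\le N^C$.*

(ii) *There is $a\ge1$ such that, from any configuration, a ground state is hit within time $T'=N^a$ with probability at least $1-e^{-N^2}$.*

(iii) *Let $T=NT'$. Start from $\omega_S$ and observe the process at an independent uniform time in $[0,T]$. With probability tending to $1$, no site has crossed and $\Lambda\setminus S$ is empty. The deficits of the sites of $\hat S$ which are not held fixed converge in law to independent variables with law $\pi$.*

*Proof.* (i) The chain leaves $0$ at a bounded rate, and lands in $\{1,\dots,A\}$ because $M\le A$. From there it makes an upward jump before returning to $0$ with probability at most $C/\phi_A$. For the second claim, suppose it is at most $A$ at time $(t-\phi_A^{-1/2})^+$. With probability tending to $1$, it then makes no upward jump before $t$ and is at $0$ by time $t$.

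(ii) With probability at least $N^{-C}$ there is no migration mark during a time $C\log N$. The sites then evolve independently. By Lemma 6.3(ii) and (iii), each site above $A$ ends at $N$ with probability at least $c$. Each other site ends at $0$ with probability at least $c$. Now repeat.

(iii) The first claim and the tightness of the deficits follow from (i) and Lemma 6.3. Let $\mathcal Q$ generate the walk on $\{0,1,\dots\}$ with upward rate $\phi$ and downward rate $1$. Its invariant law is $\pi$. Let $\mathcal L$ be the generator of $\eta$. For a finitely supported function $f$ of the deficits, $N^{-1}\mathcal Lf\to\sum_z\mathcal Q_zf$ uniformly, where $\mathcal Q_z$ acts on the deficit of $z$. By Dynkin's formula, the expected time average of $\mathcal Lf$ is $O(1/T)$. So every limit law is invariant for $\sum_z\mathcal Q_z$, and is the product law. $\square$

A *cycle* starts in a ground state, runs for time $T$, and then continues until it hits a ground state. Its length is at most $T+T'$, except with probability $e^{-N^2}$. Let $P_N(S,S')$ be the probability that a cycle leads from $\omega_S$ to $\omega_{S'}$.

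#### 6.3.1. Collapse of a colony

Write $\Delta_kG(n)=G(n+k)-G(n)$. For $n\ge1$,
$$n\Delta_1G_\theta(n)+\phi n\Delta_{-1}G_\theta(n)=-\theta\sum_{k=1}^Ma_k\Delta_kG_\theta(n).\tag{6.2}$$
Indeed, let $g(s)$ be the exponential factor in the definition of $G_\theta$. The left side is $\int_0^\phi ns^{n-1}g(s)\,ds$. Since $g(\phi)=0$, integration by parts turns it into $\theta\int_0^\phi s^n\Pi(s)g(s)(\phi-s)^{-1}ds$, which is the right side. Integral formulas of this kind are known for branching processes with immigration; see [9].

Since $g(s)\sim e^{\theta\chi}(1-s/\phi)^{\theta\gamma}$ as $s\uparrow\phi$, the beta integral gives
$$G_\theta(n)\sim\frac{e^{\theta\chi}\,\Gamma(\theta\gamma)}{1-\phi}\,\phi^nn^{-\theta\gamma}\qquad(n\to\infty),\tag{6.3}$$
locally uniformly in $\theta>0$. Also $cG_\theta(n)\le G_\theta(n+1)\le\phi G_\theta(n)$. For $j\ge1$ define
$$D_j=(1-\phi)^2N\,\frac{G_{j/d}(N)}{G_{j/d}(A)}\asymp\phi^NN^{1-\gamma j/d}.$$
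In particular
$$D_d\sim\frac{(1-\phi)e^\chi\Gamma(\gamma)}{G_1(A)\,\Phi_N}.\tag{6.4}$$

**Lemma 6.5.** *Let $x\in S$, $j=j(x)\ge1$ and $\theta=j/d$.*

(i) *$P_N(S,S\setminus\{x\})\sim TD_j$. The probability that $x$ and another site both cross during the cycle is negligible.*

(ii) *Suppose that $\eta_0(x)=n>A$ is fixed, that the other sites of $\hat S$ have bounded deficits, and that $\Lambda\setminus S$ is empty. Then $\eta(x)$ hits $A$ before $N$ with probability tending to $G_\theta(n)/G_\theta(A)$.*

*Proof.* We average out the neighbors with a perturbed test function (see [15] for the method).

(I) The function $2a_k/\lambda-\mathbf 1_{\{i\le M-k\}}$ has mean zero under $\pi$. Let $\psi_k$ solve $\mathcal Q\psi_k(i)=2a_k/\lambda-\mathbf 1_{\{i\le M-k\}}$ with $\psi_k(0)=0$. Its increments are bounded, because
$$\phi\,\pi(i)\big(\psi_k(i+1)-\psi_k(i)\big)=-\sum_{l>i}\pi(l)\mathcal Q\psi_k(l).$$
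With $G^\pm=G_{\theta\pm N^{-1/4}}$ and $n=\eta(x)$, put
$$F^\pm(\eta)=G^\pm(n)+\frac\lambda{2dN}\sum_{y\sim x,\,y\in\hat S}\ \sum_{k=1}^M\psi_k(N-\eta(y))\,\Delta_kG^\pm(n).$$
Call $\eta$ *regular* if the sites of $\hat S\setminus\{x\}$ have deficit at most $\sqrt N$ and $\eta\le A$ on $\Lambda\setminus S$. Then $F^\pm=(1+O(N^{-1/2}))G^\pm(n)$. We claim that, uniformly over regular $\eta$ with $n>A$,
$$\pm\Big(\mathcal LF^\pm(\eta)-(1-\phi)NG_\theta(N)\mathbf 1_{\{n=N\}}\Big)\ge-o\big(NG_\theta(N)\big).\tag{6.5}$$

First let $n\le N-M$. There are three contributions to $\mathcal LF^\pm$.

- Births and deaths at $x$, acting on the first term, give $-(\theta\pm N^{-1/4})\sum_ka_k\Delta_kG^\pm(n)$, by (6.2).
- A neighbor $y\in\hat S$ sends $k$ individuals to $x$ at rate $\frac\lambda{2d}\mathbf 1_{\{N-\eta(y)\le M-k\}}$. Births and deaths at $y$ act on its deficit as $\eta(y)\mathcal Q$. The effect of the former on the first term and of the latter on the second add up to $\theta\sum_ka_k\Delta_kG^\pm(n)+O(N^{-1/2})G^\pm(n)$.
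- The remaining effects on the second term are $O(N^{-1/2})G^\pm(n)$. For migrations this holds because their rates are bounded. For births and deaths at $x$ it follows from (6.2) at $n$ and at $n+k$.

Since $-\Delta_kG^\pm\ge(1-\phi)G^\pm$, we get $\pm\mathcal LF^\pm\ge(cN^{-1/4}-CN^{-1/2})G^\pm(n)\ge0$.

For $N-M<n<N$, the same estimates give $\mathcal LF^\pm=O(G^\pm(N))$. For $n=N$,
$$\mathcal LF^\pm=\phi N\Delta_{-1}G^\pm(N)+O(\sqrt N)G^\pm(N)\sim(1-\phi)NG^\pm(N).$$
Finally $G^\pm(N)\sim G_\theta(N)$ by (6.3). This proves (6.5).

(II) Start from $\omega_S$ or as in (ii). Let $\mathcal H$ be the event that, before time $2T$, some $\underline\eta(y)$ with $y\in\hat S\setminus\{x\}$ falls below $N-\sqrt N$, or some $\overline\eta(y)$ with $y\in\Lambda\setminus S$ exceeds $A$. Sites held fixed are excluded here. Outside $\mathcal H$ the process stays regular. By Lemmas 6.3(i) and 6.4(i), $\mathbb P(\mathcal H)\le e^{-c\sqrt N}$.

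The event $\mathcal H$ is independent of
$$\xi=\sup_{t\le2T}\phi^{\max\{\underline\eta_t(x),A\}},$$
and $\mathbb E\xi\le N^C\phi^{\eta_0(x)}$ by Lemma 6.3(i). This already gives the second claim in (i).

Let $\zeta\le2T$ be a stopping time which does not exceed the crossing time of $x$. Then $|F^\pm(\eta_\zeta)|\le C\xi$, and $|\mathcal LF^\pm(\eta_t)|\le CN\xi$ for $t<\zeta$. So in Dynkin's formula
$$\mathbb EF^\pm(\eta_\zeta)-F^\pm(\eta_0)=\mathbb E\int_0^\zeta\mathcal LF^\pm(\eta_t)\,dt,\tag{6.6}$$
the event $\mathcal H$ contributes $O(\phi^{\eta_0(x)}e^{-c\sqrt N})$ to each expectation.

(III) For (i), let $\zeta$ be the minimum of $T+T'$, the end of the cycle and the crossing time of $x$. The left side of (6.6) is
$$(1+o(1))\,G_\theta(A)\,\mathbb P(\eta_\zeta(x)=A)+O(G_\theta(N)).$$
By Lemma 6.4(iii), the expected time before $\zeta$ with $\eta(x)=N$ is $(1-\phi+o(1))T$. The two signs in (6.5) therefore give $\mathbb P(\eta_\zeta(x)=A)\sim TD_j$. By Lemma 6.4(i), after crossing $x$ exceeds $A$ again during the cycle with conditional probability $o(1)$. This proves (i).

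For (ii), let $\zeta$ be the minimum of $T'$ and the hitting time of $\{A,N\}$ by $\eta(x)$. By Lemma 6.4(ii), the left side of (6.6) is
$$G_\theta(A)\,\mathbb P(\eta(x)\text{ hits }A\text{ before }N)-G_\theta(n)+o(1).$$
Since $TNG_\theta(N)\to0$, the two signs in (6.5) show that this tends to $0$. $\square$

#### 6.3.2. Colonization of an empty site

Call $S$ *balanced* if, for all $y\in\Lambda\setminus S$ and $0<|v|\le R$, at most one of $y\pm v$ lies in $\hat S$. Call $S$ *admissible* if it is balanced or if (5.1) holds.

**Lemma 6.6.** *Let $S$ be admissible and $y\in\Lambda\setminus S$. Start with $\eta(y)=0$ and $\eta\le A$ on $\Lambda\setminus S$. Any sequence of transitions ending at the crossing of $y$ contains at least $r+1$ births and migrations. If it contains exactly $r+1$, all its births are at $y$. Under (5.1), each of these $r+1$ transitions then raises $\eta(y)$.*

*Proof.* A transition raises $\eta(y)$ by at most $M$. Under (5.1) we have $rM\le A$, and all the claims follow.

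Let $S$ be balanced. Suppose there are $g$ births, $g_0$ of them at $y$. Let $n_i$ count the migrations from distance $i+1$ to distance $i$ from $y$. Put $q=\max\{1,\lceil(A+1-g)/M\rceil\}$.

For $0\le i\le A$, consider $\eta(y)$ plus the total surplus of the other sites within distance $i$ of $y$. This quantity starts at most at $MW_i$ and ends above $A$. A birth raises it by at most $1$, a migration counted by $n_i$ raises it by at most $M$, and no other transition raises it. Together with $n_0\ge1$, this gives $n_i\ge(q-W_i)^+$. For $i>A$ the same bound is trivial, since $W_i\ge i\ge q$. Also $g\ge(A+1-qM)^+$. Hence $g+\sum_in_i\ge r+1$ by (4.1).

In case of equality, $n_0=q$ and $g=(A+1-qM)^+$. Since $g_0+Mn_0\ge A+1$, we get $g_0=g$. $\square$

**Lemma 6.7.** *Let $S$ be admissible and $y\in\Lambda\setminus S$.*

(i) *$P_N(S,S\cup\{y\})\le CTD_d/\rho$. The probability that two distinct sites cross during a cycle from $\omega_S$ is negligible.*

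(ii) *Suppose there is $u$ such that, for $0<|v|\le R$, we have $u\cdot v\ne0$, and $y+v\in\hat S$ exactly when $u\cdot v>0$. Then $P_N(S,S\cup\{y\})\ge cTD_d/\rho$.*

(iii) *If (5.1) holds and $j(y)=d$, then $P_N(S,S\cup\{y\})=(C_*/\rho+o(1))\,TD_d$.*

*Proof.* By (6.4), $\phi_A^{-r}\asymp D_d/\rho$.

(i) An *attempt* begins when migrants reach the empty site $y$ while $\eta\le A$ on $\Lambda\setminus S$. It *succeeds* if $y$ crosses before it is empty again. During an attempt, deaths at $y$ have rate at least $\phi_A$. Migrations and births at $y$ together have rate at most $C$, and all births together have rate at most $CN$.

So at any moment of an attempt, a further migration or birth at $y$ occurs before $y$ is empty with probability at most $C/\phi_A$. If we count every transition except deaths at sites with at most $A$ individuals, the bound is $CN/\phi_A$. By Lemma 6.6, an attempt succeeds with probability at most
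$$(C/\phi_A)^r+(CN/\phi_A)^{r+1}\le C\phi_A^{-r}.\tag{6.7}$$
Attempts begin at a bounded rate. So some site of $\Lambda\setminus S$ crosses during the cycle with probability at most $CT\phi_A^{-r}$. A second such site then crosses with conditional probability at most $CT/\phi_A$, by Lemma 6.4(i). Pairs which involve a site of $S$ are handled by the independence argument in step (II) of Lemma 6.5, which does not use $j\ge1$.

(ii) Take $q\le A+1$ attaining the minimum in (4.1). The $q$ sites of $\hat S$ nearest to $y$ lie within distance $R$, and their distances add up to $\sum_i(q-W_i)^+$.

Each $y+v\in\hat S$ with $2\le|v|\le R$ has a neighbor in $\hat S$ closer to $y$. To find it, shorten a coordinate of $v$ whose contribution to $u\cdot v$ is negative, or any nonzero coordinate if there is no such one.

Starting from $\omega_S$, treat the $q$ sites in order of distance, and move the $M$ surplus individuals of each to $y$ along such a path. The intermediate sites have already been brought down to $N-M$, so these moves are allowed. Finish with $(A+1-qM)^+$ births at $y$. The first transition has rate $\lambda/(2d)$, and each of the other $r$ comes next with probability at least $c/\phi_A$.

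By Lemma 6.5(ii), applied to $S\cup\{y\}$, the site $y$ then hits $N$ before $A$ with probability at least $1-\phi-o(1)$. In that case the cycle ends in $\omega_{S\cup\{y\}}$ with probability $1-o(1)$, by Lemmas 6.3(i) and 6.4. The expected time spent in $\omega_S$ before any crossing is at least $cT$, by Lemma 6.4(iii). This proves (ii).

(iii) By (i), we need only count attempts which begin before any crossing, and at most one of these succeeds at $y$. By Lemma 6.4(iii) and the uniform bound (6.7), it suffices to consider attempts which begin before time $T$, with $\Lambda\setminus S$ empty and with given deficits on $\hat S$. We then average over independent deficits with law $\pi$.

Let $b$ be the vector of surpluses of the $d$ neighbors of $y$ in $\hat S$. Up to probability $(CN/\phi_A)^{r+1}=o(\phi_A^{-r})$, a successful attempt consists only of deaths at $y$ and of $r+1$ transitions which raise $\eta(y)$. There are finitely many such sequences. The operator $\mathcal U$ sums over the raising transitions, weighted by their rates.

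When $\eta(y)=l\in\{1,\dots,A\}$, the total jump rate is $l\phi_A+O(N)$. So a death at $y$ comes next with probability $1-o(1)$, and a given raising transition with probability asymptotic to its rate divided by $l\phi_A$. Summing over the level $l$ at which the next rise occurs gives the operator $\phi_A^{-1}\mathcal J\mathcal U$.

If the attempt ends with $\eta(y)=n>A$, the cycle ends in $\omega_{S\cup\{y\}}$ with probability tending to $1-G_1(n)/G_1(A)$, by Lemmas 6.3(i), 6.4 and 6.5(ii). Therefore
$$P_N(S,S\cup\{y\})=\frac{T\phi_A^{-r}}{G_1(A)}\Big(\mathbb E\big[\mathcal U(\mathcal J\mathcal U)^rf_0(0,\mathbf b)\big]+o(1)\Big).$$
Now use (5.2) and (6.4). $\square$

Comparing (ii) and (iii) shows that $C_*>0$.

Let $S(t)$ be the set which labels the ground state after $\lfloor t/(TD_d)\rfloor$ cycles. We call $P_N(S,S')/(TD_d)$ the *rate* of the jump $S\to S'$ of this rescaled chain.

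**Lemma 6.8.** *Fix $s>0$ and let $\tau=s/D_d$. Start the lower process from $\lceil N/2\rceil\mathbf 1_S$, or the upper process from $\omega_S$, and begin the cycles at the first ground state. Outside an event of probability $o(1)$, we have $S(0)=S$ and the following holds. If $S(\cdot)$ is admissible on $[0,s]$ and constant on $[s-N^{-1/2},s]$, then:*

(i) *$\eta_\tau\ge N/2$ on $S(s)$ and $\eta_\tau=0$ on $\Lambda\setminus S(s)$;*

(ii) *for the upper process, every site which is nonempty at some time in $[0,\tau]$ lies within distance $2$ of $\bigcup_{t\le s}\hat S(t)$.*

*Proof.* With probability $1-o(1)$, a ground state is reached within time $T'$ and before any crossing, so that $S(0)=S$. With probability $1-o(1)$ again, all cycles begun before $\tau$ last at most $T(1+1/N)$, and none which starts from an admissible set has two crossing sites.

The first end of a cycle after $\tau-2T$ is a stopping time. On the events above it precedes $\tau$, and its rescaled time lies in $[s-N^{-1/2},s]$. Applying Lemmas 6.3(i) and 6.4(i) from this time gives (i).

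During a cycle from $\omega_{S'}$, migrants come only from $\hat S'$ or from the unique crossing site. If that site is outside $\hat S'$, it is adjacent to $\hat S'$. This gives (ii). $\square$

#### 6.3.3. Proof of Theorem 4.1

We build a positive scheme for small $\rho$ and a negative one for large $\rho$. Call a site *favorable* if $\eta\ge N/2$ there in the positive case, and if $\eta=0$ there in the negative case. We use the lower and the upper process, respectively. Accordingly, the favorable sites of the rescaled chain are those of $S(t)$, respectively of $\Lambda\setminus S(t)$.

Let $V$ contain one vector from each pair $\pm v$ with $0<|v|\le R$, including $e_1,\dots,e_d$. Fix $\ell\ge C_V+2$ and put $Z=Z_\ell$. Let $\mathcal G$ be the set of configurations in which all of $Z$ is favorable. Take order $p$, and fix a range $m\ge m_0$ such that $B(0,m)$ contains all sites within distance $R+1$ of $Z_{\ell+1}$.

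Suppose that $0$ is ready but not good. Then for some signs $\sigma_i$ the set $U=\bigcup_i(Z+\sigma_iv_i)$ is favorable. It covers $Z$ except for the site $x=-\ell\sum_i\sigma_iv_i$. The signs are acyclic, since otherwise (6.1) would give another representation of $x$, and $x$ would lie in $U$. With the corresponding $u$, the site $x$ minimizes $u\cdot z$ over $Z$, and $u\cdot z>u\cdot x$ on $U$. Hence
$$x+\sigma_iv_i\in U,\qquad x-\sigma_iv_i\notin U\qquad(1\le i\le p).\tag{6.8}$$
Moreover, for each $y\in U$ and each $i$, one of $y\pm v_i$ lies in $U$.

Take $\Lambda=U\cup\{x\}$, and start as in Lemma 6.8 with favorable set $U$. Whether the favorable set is $U$ or $\Lambda$, the set $S$ is balanced and its sites have $j\ge d$. Also $j(x)=d$. Lemmas 6.5 and 6.7 now give the following.

- In the positive case, $x$ becomes favorable at rate at least $c/\rho$, by (6.8) and Lemma 6.7(ii). All other jumps have total rate at most $C$.
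- In the negative case, $x$ becomes favorable at rate $1+o(1)$. All other jumps have total rate at most $C/\rho$.

Take $s=\sqrt\rho$. Consider the event that $x$ becomes favorable before time $s/2$ and no other jump occurs up to time $s$. It fails with probability at most $e^{-c/\sqrt\rho}+C\sqrt\rho$ in the positive case, and at most $e^{-c\sqrt\rho}+C/\sqrt\rho$ in the negative case. On this event, Lemma 6.8(i) gives $\eta_\tau\in\mathcal G$, up to probability $o(1)$.

If $0$ is good initially, take $\Lambda=Z$ with all sites favorable. The same bounds apply to the event that no jump occurs. In the negative case Lemma 6.8(ii) shows that the origin then stays empty.

Let $\mathcal E$ be the event that these conclusions hold for all of these processes, of which there are at most $2^p+1$. By monotonicity this defines a scheme. Its error is at most $m^{-\kappa}$ if $\rho$ is small enough, respectively large enough, and $N$ is large. Proposition 2.3 completes the proof. $\square$

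### 6.4. The leading constant

A *diagram* is a finite set $Y\subset\mathbb Z_+^d$ such that $y\in Y$ and $0\le y'\le y$ imply $y'\in Y$. Consider the chain on diagrams in which each addable cell is added at rate $\alpha\mu$ and each removable cell is removed at rate $\mu$, where $0<\alpha<1$ and $\mu>0$. For $d=3$ this is the biased dynamics of plane partitions studied in [5]. We need only crude bounds.

**Lemma 6.9.** *Let $s=\exp(2n^{d+1})$ and $L=2n^{d+2}$, and let $Y_0$ be the cube of side $n+1$. With probability at least $1-C\alpha^{n/2}$, we have $|Y_s|\le n$ and $|Y_t|<L/2$ for all $t\le s$. Here $C=C(d,\alpha,\mu)$.*

*Proof.* A diagram is determined by the multiset of its nonempty slices in one direction. Hence
$$\sum_Y\alpha^{|Y|}\le\prod_{Y'\neq\emptyset}\big(1-\alpha^{|Y'|}\big)^{-1},$$
where $Y'$ runs over the diagrams of dimension $d-1$. By induction on $d$, the sum is finite for every $\alpha<1$. Applying this to $\sqrt\alpha$ gives $\sum_{|Y|\ge k}\alpha^{|Y|}\le C\alpha^{k/2}$.

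The total jump rate is at most $C(1+|Y|)$, and the measure $\alpha^{|Y|}$ is reversible. So the chain is nonexplosive and positive recurrent, and
$$\mathbb P_Y(Y_t=Y')\le\alpha^{|Y'|-|Y|}.\tag{6.9}$$

Let $k_0=(n+1)^d$. From $\emptyset$, the first $k_0$ jumps build $Y_0$ with probability at least $(c/k_0)^{k_0}$. The mean return time to $\emptyset$ is finite. So for large $n$ the mean time from $Y_0$ to $\emptyset$ is at most $C(k_0/c)^{k_0}\le\exp(n^{d+1})$. Thus $\emptyset$ is hit before $s$, except with probability $\exp(-n^{d+1})$. After that, (6.9) bounds the probability of $|Y_s|>n$ by $C\alpha^{n/2}$.

Finally, by (6.9), the expected number of jumps up to size $L/2$ before time $s$ is at most $CLs\,\alpha^{L/4-k_0}=O(\alpha^{n/2})$. $\square$

#### 6.4.1. Proof of Theorem 5.1

Fix $\rho\ne C_*$. We build a positive scheme if $\rho<C_*$ and a negative one if $\rho>C_*$. Favorable sites are defined as in Section 6.3.3. By (5.1), every $S$ is admissible.

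(I) *The scheme.* Take $V=\{e_1,\dots,e_d\}$ and order $d$. With $n,L,s$ as in Lemma 6.9, put
$$\Lambda=B(0,L),\qquad\Lambda_n=\{x\in\Lambda:\min_i|x_i|\le L-n\}.$$
Thus $\Lambda_n$ is $\Lambda$ without its $2^d$ corner cubes of side $n$. Let $\mathcal G$ be the set of configurations in which $\Lambda_n$ is favorable.

If $0$ is ready, then $\Lambda_{n+1}$ is favorable. Indeed, a site of $\Lambda$ with $|x_i|\le L-n-1$ belongs to $\Lambda_n$, to $\Lambda_n+e_i$ and to $\Lambda_n-e_i$. So it suffices to start as in Lemma 6.8 with favorable set $\Lambda_{n+1}$.

(II) *The limit of the rescaled chain.* Call $S$ *proper* if the unfavorable sites of $\Lambda$ form $2^d$ diagrams, one at each corner, each with fewer than $L/2$ cells. Count the sites outside $\Lambda$ as unfavorable.

In a proper state, a favorable site has a favorable neighbor in each coordinate direction, namely toward the center. An unfavorable site of $\Lambda$ has an unfavorable neighbor in each direction, namely away from the center. So $j\ge d$ on $S$ and $j\le d$ on $\Lambda\setminus S$. Equality holds exactly at the addable and removable cells of the diagrams. By Lemmas 6.5 and 6.7, the jumps from a proper state are as follows.

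- A site with $j=d$ leaves $S$ at rate $1+o(1)$, or joins $S$ at rate $C_*/\rho+o(1)$.
- A site with $j>d$ leaves $S$ at rate $O(N^{-\gamma/d})$.
- Changes of two or more sites have rate $o(1)$. So does the colonization of a site with $j=0$, since it needs two crossings.
- A site $y$ with $1\le j(y)<d$ joins $S$ at rate $O(1)$.

After a jump of the last kind, $y$ leaves $S$ at rate at least $cN^{\gamma/d}$, while all other jumps still have total rate $O(1)$. The number of such excursions before time $s$ is tight. With probability $1-o(1)$, each is undone by the very next jump, and none meets $[s-N^{-1/2},s]$. Their total length tends to $0$ in probability.

Delete these excursions, and stop when a diagram reaches size $L/2$. The state space is finite. So the rescaled chain converges in law on $[0,s]$ to $2^d$ independent copies of the chain of Lemma 6.9, stopped in the same way, with
$$\alpha=\min\{\rho/C_*,\,C_*/\rho\}<1,\qquad\mu=\max\{1,\,C_*/\rho\}.$$
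Almost surely the limit has no jump at time $s$.

(III) *Conclusion.* A diagram with at most $n$ cells lies in the cube of side $n$. By Lemmas 6.8 and 6.9, $\eta_\tau\in\mathcal G$ with probability at least $1-C\alpha^{n/2}-o(1)$. In the negative case, Lemma 6.8(ii) lets us include the event that the origin stays empty, because all the sets $\hat S(t)$ stay at distance at least $L/2-1$ from it.

We obtain a scheme of range $m=L+R+1$, which is polynomial in $n$. Choose $n$ so that $m\ge m_0$ and $C\alpha^{n/2}\le m^{-\kappa}/2$, and then take $N$ large. Proposition 2.3, applied with $\rho=(1\mp\varepsilon)C_*$, and monotonicity in $\phi_A$ give the theorem. $\square$

#### 6.4.2. Proof of Corollary 5.2

For $M=1$ we have $\Pi\equiv\gamma$ and $\chi=0$, so
$$G_1(A)-G_1(A+1)=\frac1\phi\int_0^\phi s^A(1-s/\phi)^{\gamma-1}ds=\frac{\phi^A\,A!\,\Gamma(\gamma)}{\Gamma(A+1+\gamma)}.$$
Since $r=A$, only the path $0,1,\dots,A+1$ contributes to (5.2), and the operators $\mathcal J$ give a factor $1/A!$.

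A birth at level $n$ has weight $n$. Each neighbor has a surplus with probability $1-\phi$ and can be used only once. So $k$ immigrations have mean total weight $(\gamma/d)^kd!/(d-k)!$. Summing the weights of the births over the possible levels of the $k$ immigrations gives ${A+1\brack k}$. Substituting into (5.2) gives the formula. $\square$
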